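\documentclass[3p]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\usepackage{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\begin{frontmatter}

\title{The Blow-up Rate of Sign-Changing Solutions of Strongly Damped Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the strongly damped wave equation $u_{tt}-\Delta u-\Delta u_t=|u|^{p-1}u$ may blow up in finite time. This work determines the rate of blow-up for bounded initial data on an arbitrary open subset of $\R^n$, with no condition on sign, symmetry or energy. We prove that $(T-t)^{2/(p-1)}\|u(\cdot,t)\|_\infty$ eventually lies between two positive constants depending only on $n$ and $p$. The result holds for all $p>1$ if $n\le2$, for $p\le12$ if $n=3$, and for $p\le(n+1)/(n-3)$ if $n\ge4$. It thus covers all energy-subcritical powers, the critical power, and a range of supercritical powers. For $n\le31$ and every $p>1$, we show that the rate is at most polynomial and that the blow-up time depends continuously on the data. The results extend to gradient systems and to the heat equation with nonlinear memory.
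\end{abstract}

\begin{keyword}
Strongly damped wave equation \sep reaction-diffusion-ODE system \sep blow-up rate \sep blow-up time \sep supercritical nonlinearity \sep nonlinear memory
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Strongly damped wave equations describe vibrations of viscoelastic media of Kelvin--Voigt type \cite{Pego,Webb}. In the presence of a superlinear source such as $|u|^{p-1}u$, their solutions may become unbounded at a finite time $T$ \cite{GS,Levine}. The first step in the description of such a singularity is to find its rate. The natural candidate is $(T-t)^{-2/(p-1)}$, the rate of the ordinary differential equation (ODE) $y''=|y|^{p-1}y$. The corresponding question has been answered in large ranges of exponents for the semilinear heat and wave equations \cite{GK,GMS,MZ,MTZ}. For the strongly damped equation it has, to our knowledge, remained open in every dimension. This paper answers it for a range of exponents that reaches beyond the Sobolev exponent
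\[
p_S:=\frac{n+2}{n-2}\quad(n\ge3),\qquad p_S:=\infty\quad(n\le2).
\]

\subsection*{Mathematical challenges}

Strong damping regularizes only one of the two unknowns. A combination of $u_t$ and $u$ solves a heat equation, whereas $u$ itself solves an ODE at each point and is no smoother than its initial value. Hence parabolic rescalings of $u$ need not be compact, and a maximum of $|u|$ may be lost in the limit.

This loss corresponds to a possible mechanism of fast blow-up. For a peak of width $R\ll\sqrt{T-t}$, the term $u_{tt}$ is formally negligible, and one is left with $-\Delta u_t=|u|^{p-1}u$. This equation has a two-parameter scaling group. It allows peaks of height $(R^2(T-t))^{-1/(p-1)}$, far above the ODE rate. Such peaks have to be excluded. For sign-changing solutions we cannot use comparison arguments, and we do not know a Lyapunov functional in similarity variables. For $p\ge p_S$, moreover, a bound on the energy does not control the supremum norm.

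We use instead a single multiplier with a weight that is Gaussian at infinity and singular at an arbitrary point $x_0$. The singular factor $|x-x_0|^{-k}$ lowers the effective dimension from $n$ to $n-k$. It also makes the Laplacian non-symmetric. The size of the skew-symmetric part can be computed explicitly, and it determines how large $k$ may be.

\subsection*{State of the art}

For $u_t-\Delta u=|u|^{p-1}u$ with $p<p_S$, the ODE rate was obtained in convex domains by Giga and Kohn \cite{GK} and, for all sign-changing solutions, by Giga, Matsui and Sasayama \cite{GMS}. Non-convex smooth domains were treated recently by Miura, Takahashi and Zhanpeisov \cite{MTZ}. The result may fail at $p=p_S$ \cite{Schweyer}. On bounded domains the blow-up time is continuous in the data for $p<p_S$ \cite{Quittner}, and it may be discontinuous for $p>p_S$ \cite[Section 22]{QS}. For the undamped wave equation with subconformal power, the rate was determined by Merle and Zaag \cite{MZ}. These results on the rate rest on monotone or almost monotone energies in similarity variables.

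For the strongly damped equation, the blow-up theory starts with the concavity method of Levine \cite{Levine}. Gazzola and Squassina \cite{GS} studied global existence and blow-up in the energy space in terms of the potential well. Further blow-up criteria and two-sided bounds for the blow-up time can be found in \cite{Kaabi,YH} and the references therein. These works concern global integral quantities and do not give a rate in the supremum norm.

The closest rate estimates that we know concern the heat equation with nonlinear memory, $u_t-\Delta u=\int_0^tu^p\dd t'$, whose time derivative is a strongly damped equation. There the ODE rate is known for nonnegative solutions under monotonicity assumptions in time \cite{LX,Souplet}. For weakly singular memory kernels and the nonnegative source $|u|^p$, rate estimates for $p$ up to a Fujita-type exponent are given in \cite{Fino,FK}.

\subsection*{Problem formulation}

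Let $\Omega\subset\R^n$ be a nonempty open set, possibly unbounded, and let $\mu,\nu\in\R$ and $N\in\mathbb N$. We study
\begin{align}\label{wave}
\begin{split}
u_{tt}-\Delta u_t-\nu\Delta u+\mu u_t&=f(u)\quad\text{in }\Omega\times(0,T),\qquad u=0\quad\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0,\qquad u_t(\cdot,0)&=u_1\quad\text{in }\Omega,
\end{split}
\end{align}
for $u:\Omega\times[0,T)\to\R^N$ and $u_0,u_1\in L^\infty(\Omega)^N$. In the variable $v=u_t+\nu u$, which is standard for viscous equations (compare \cite{Pego}), the problem becomes the reaction-diffusion-ODE system
\begin{align}\label{system}
\begin{split}
u_t&=v-\nu u,\qquad u(\cdot,0)=u_0,\\
v_t-\Delta v&=g(u)+(\nu-\mu)v,\qquad v(\cdot,0)=v_0:=u_1+\nu u_0,\qquad v=0\quad\text{on }\partial\Omega,
\end{split}
\end{align}
with $g(u):=f(u)+\nu(\mu-\nu)u$. The boundary condition for $v$ gives the one for $u$ whenever $u_0$ vanishes on $\partial\Omega$. By a solution we mean a mild solution of \eqref{system} in the sense of Definition \ref{def:mild}. Its maximal existence time is denoted by $\Tm$.

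\begin{assumption}[Nonlinearity]\label{ass:f}
The function $f:\R^N\to\R^N$ is a locally Lipschitz continuous gradient field. There are $p>1$ and $F_0\in C^1(\R^N)$, positively homogeneous of degree $p+1$ and positive outside the origin, such that $f(u)-\nabla F_0(u)=o(|u|^p)$ as $|u|\to\infty$.
\end{assumption}

\noindent The model case is $f(u)=|u|^{p-1}u$. To state the conditions on $p$, let $I_n$ be the set consisting of $0$ and of all $k$ with $0<k<n-2$. We put
\[
\alpha:=\frac{2}{p-1},\qquad s_0:=1,\qquad s_k:=\frac{n-2}{\sqrt{(n-2)^2-k^2}}\quad(0<k<n-2).
\]

\begin{assumption}[Exponents for a polynomial rate]\label{ass:poly}
There is $k\in I_n$ with $s_k<p$ and $n-k<\alpha(p+1)$.
\end{assumption}

\begin{assumption}[Exponents for the ODE rate]\label{ass:ode}
There is $k\in I_n$ with $s_k<p$ and
\[
\frac{p+1}{p-s_k}+\frac{n-k}{2}<\alpha(p+1).
\]
\end{assumption}

\noindent Since $s_k\ge1$, Assumption \ref{ass:ode} implies Assumption \ref{ass:poly} with the same $k$. For $k=0$, both reduce to $p<p_S$. By Lemma \ref{exponents}, Assumption \ref{ass:poly} holds for every $p>1$ if $n\le31$, and Assumption \ref{ass:ode} holds in each of the cases
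\begin{align}\label{range}
n\le2,\ p>1;\qquad n=3,\ 1<p\le12;\qquad n\ge4,\ 1<p\le\frac{n+1}{n-3}.
\end{align}

\subsection*{Main objectives of the work}

The first objective is the exact order of growth of $\|u(\cdot,t)\|_\infty$. Under Assumption \ref{ass:ode} we bound $(\Tm-t)^\alpha\|u(\cdot,t)\|_\infty$ from above and from below as $t\to\Tm$, see Theorem \ref{rate}. The constants are independent of the solution, of the domain and of $\mu,\nu$. The lower bound holds for the norm of $u$ alone and at all times close to $\Tm$, although the equation is of second order in time. In contrast to the heat equation, the result persists at and above $p_S$.

The second objective is the dependence of the blow-up time on the data. Under the weaker Assumption \ref{ass:poly} we prove a polynomial bound which is locally uniform in the data, and we deduce that $\Tm$ is continuous, see Theorem \ref{time}. For $n\le31$ this needs no upper bound on $p$.

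Our multiplier is a localized, time-integrated form of the combination of energy and virial identities used by Levine \cite{Levine}. Backward Gaussian weights go back to \cite{GK}, and lower-order terms are absorbed as in the test function method \cite{MP}. The singular weight is handled by the ground state substitution familiar from Hardy's inequality.

\subsection*{Structure of the paper}

Section \ref{sec:apriori} contains a weighted integral estimate and its conversion into a pointwise bound. The blow-up rate and the continuity of the blow-up time are derived in Section \ref{sec:blowup}. In Section \ref{sec:appl} we make the conditions on $p$ explicit and treat two models. The Appendix collects the facts on the heat semigroup and on mild solutions that are used in the proofs.

\section{A priori estimates}\label{sec:apriori}

Throughout this section Assumptions \ref{ass:f} and \ref{ass:poly} hold. We fix a corresponding $k$, write $s=s_k$ and $\sigma=(n-k)/2$, and choose
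\begin{align}\label{ab}
a>\frac{p+1}{p-s}\qquad\text{such that}\qquad b:=\alpha(p+1)-a-\sigma\neq0.
\end{align}
If Assumption \ref{ass:ode} holds, we choose $k$ and $a$ such that $b>0$. We write $b_+=\max\{b,0\}$. By \eqref{ab} we have $a>1$, and there is $\kappa$ with
\begin{align}\label{kappa}
\frac1{p+1}<\kappa<\frac{1-1/a}{1+s}.
\end{align}
In particular, $\kappa<1/2$. These parameters are regarded as functions of $n$ and $p$. Finally, we set $c:=2\nu-\mu$ and fix $\tau_0\in(0,1]$ so small that
\begin{align}\label{tau0}
\ee^{p|\nu|\tau_0}\le2,\qquad |c|\tau_0\le\frac18,\qquad (p-1)|\nu|\tau_0\le\frac{\kappa(p+1)-1}{2}.
\end{align}

We consider a solution on an interval $[0,t_1]$ with $0<t_1\le\tau_0/2$ and $t_1<\Tm$, and with $\|u_0\|_\infty+\|v_0\|_\infty\le A$. The letter $C$ denotes constants depending only on $n,p,F_0$. Constants denoted by $C_A$ may depend in addition on $f,\mu,\nu$ and $A$. No constant depends on $\Omega$ or $t_1$.

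To remove the term $\nu u$ and the possibly non-differentiable datum $u_0$, we introduce
\[
z:=\ee^{\nu t}u-u_0,\qquad w:=\ee^{\nu t}v .
\]
These functions satisfy
\begin{align}\label{zw}
z_t=w,\qquad w_t-\Delta w=h(x,t,z)+cw,\qquad z(\cdot,0)=0,\quad w(\cdot,0)=v_0,
\end{align}
where $h(x,t,z):=\ee^{\nu t}g(\ee^{-\nu t}(z+u_0(x)))$. If $g=\nabla G$, then $h=\nabla_zH$ for
\[
H(x,t,z):=\ee^{2\nu t}\left[G\big(\ee^{-\nu t}(z+u_0(x))\big)-G\big(\ee^{-\nu t}u_0(x)\big)\right].
\]
Note that $H(x,t,0)=0$. We never differentiate $H$ with respect to $x$. By \eqref{shift}, the equation for $w$ holds in the mild sense and can also be written as
\begin{align}\label{duhamel}
w(t)=\ee^{ct}S(t)v_0+\int_0^t\ee^{c(t-t')}S(t-t')h(\cdot,t',z(t'))\dd t',
\end{align}
where $S(t)$ is the Dirichlet heat semigroup. The nonlinearity enters only through the following bounds.

\begin{lemma}\label{nonlin}
There is $c_0>0$, depending only on $n,p,F_0$, such that for $x\in\Omega$, $t\in[0,\tau_0]$ and $z\in\R^N$
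\[
|h|\le C|z|^p+C_A,\qquad |H|\le C|z|^{p+1}+C_A,\qquad H-\kappa z\cdot h+\tau_0|\partial_tH|\le-c_0|z|^{p+1}+C_A .
\]
\end{lemma}

\begin{proof}
Let $E:=\ee^{-(p-1)\nu t}\in[1/2,2]$. Since $p>1$, we have $g=\nabla F_0+o(|u|^p)$ and $G=F_0+o(|u|^{p+1})$. Homogeneity and continuity of $\nabla F_0$ give
\[
h=E\,\nabla F_0(z)+o(|z|^p),\qquad H=EF_0(z)+o(|z|^{p+1})\qquad(|z|\to\infty),
\]
uniformly in $t\in[0,\tau_0]$ and $|u_0|\le A$. This proves the first two bounds. By Euler's identity $z\cdot\nabla F_0=(p+1)F_0$,
\[
\partial_tH=\nu\big(2H-(z+u_0)\cdot h(x,t,z)+u_0\cdot h(x,t,0)\big)=-\nu(p-1)EF_0(z)+o(|z|^{p+1}).
\]
In view of \eqref{tau0}, the left-hand side of the third bound is therefore at most $-\frac14(\kappa(p+1)-1)F_0(z)+o(|z|^{p+1})$. We may take $c_0=\frac18(\kappa(p+1)-1)\min_{|z|=1}F_0(z)$.
\end{proof}

\subsection{Weighted integral estimate}\label{sec:weighted}

The weight is centered at an arbitrary point, which we move to the origin by a translation. For $T\in[t_1,\tau_0]$, $\delta\in(0,1]$ and $\varepsilon\in(0,1/8]$ we write $\tau:=T-t$ and define
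\[
\Theta(x,t):=\tau^a\exp\Big(-\frac{\delta+\varepsilon|x|^2}{\tau}\Big),\qquad
m:=-\frac{\Theta_t}{\Theta}=\frac a\tau+\frac{\delta+\varepsilon|x|^2}{\tau^2},\qquad
\psi:=|x|^{-k}\Theta .
\]
The number $\varepsilon$ will be fixed in Lemma \ref{diffusion}, depending only on $n$ and $p$. The multiplier is $\psi\varphi$, where
\[
\varphi:=w-\kappa mz .
\]
Double integrals are taken over $\Omega\times(0,t_1)$.

\begin{lemma}\label{weight}
For $t<T$ we have $\tau m\ge1$ and
\begin{gather}
(1-1/a)\,m^2\psi\le\psi_{tt}\le m^2\psi,\label{wtime}\\
|\nabla\Theta|\le2\sqrt{\varepsilon m}\,\Theta,\qquad|\nabla m|\le2\sqrt\varepsilon\,m^{3/2},\label{wspace}\\
\int_{\R^n}\psi m^j\dd x\le C_{j,\varepsilon}\,\tau^{a+\sigma-j}\ee^{-\delta/(2\tau)}\qquad(j\ge0).\label{wint}
\end{gather}
\end{lemma}

\begin{proof}
We have $\psi_{tt}=(m^2-m_t)\psi$ and $0\le m_t=a\tau^{-2}+2(\delta+\varepsilon|x|^2)\tau^{-3}\le m^2/a$. This gives \eqref{wtime}. The bounds \eqref{wspace} follow from
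\[
\nabla\Theta=-\frac{2\varepsilon x}{\tau}\Theta,\qquad\nabla m=\frac{2\varepsilon x}{\tau^2},\qquad\frac{\varepsilon|x|}{\tau}\le\sqrt{\varepsilon m},\qquad\frac1\tau\le m .
\]
For \eqref{wint}, we use $(a+y)^j\ee^{-y}\le C_j\ee^{-y/2}$ with $y=(\delta+\varepsilon|x|^2)/\tau$ and integrate in $x$.
\end{proof}

The next lemma is the main step. It shows that the diffusion term is nonnegative up to terms without derivatives. The skew-symmetric part produced by $|x|^{-k}$ is compensated by the convexity \eqref{wtime} of the weight in time.

\begin{lemma}\label{diffusion}
There is $\varepsilon\in(0,1/8]$, depending only on $n$ and $p$, such that for $T>t_1$
\[
\iint\nabla w\cdot\nabla(\psi\varphi)\ge-\frac14\iint\psi\big(m|w|^2+m^3|z|^2\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat one component, so let $w$ be scalar. We extend $w$ and $z$ by zero outside $\Omega$. All integrals below converge by Lemma \ref{energyclass}, because $w,z$ are bounded and $k+2<n$ whenever $k>0$.

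\emph{Step 1: splitting of the bilinear form.} If $k>0$, put $\ell:=(n-2-k)/2$ and $q:=\sqrt{\ell(\ell+k)}$. If $k=0$, put $\ell=q=0$. With $\hat x=x/|x|$, we define for scalar functions $y$
\[
Dy:=\nabla y+\ell\,\frac{y}{|x|}\,\hat x,\qquad\mathcal Dy:=\Big(Dy,\;q\frac{y}{|x|}\Big)\in\R^{n+1}.
\]
Since $\ell\le q$, we have $|\nabla y|\le\sqrt2\,|\mathcal Dy|$. Let $\mathbf B=\mathbf B(x)$ be the skew-symmetric map
\[
\mathbf B(\xi',\xi_{n+1}):=\frac{k}{2q}\big(-\xi_{n+1}\hat x,\ \hat x\cdot\xi'\big),\qquad(\xi',\xi_{n+1})\in\R^n\times\R,
\]
and $\mathbf B:=0$ if $k=0$. For $k>0$ we have $4q^2=(n-2)^2-k^2$. Hence $|\mathbf B|^2=s^2-1$ in both cases.

From $\nabla w=Dw-\ell w\hat x/|x|$ and $\nabla(|x|^{-k}\varphi)=|x|^{-k}(D\varphi-(\ell+k)\varphi\hat x/|x|)$ we obtain
\begin{align*}
|x|^k\,\nabla w\cdot\nabla(|x|^{-k}\varphi)
&=Dw\cdot D\varphi+q^2\frac{w\varphi}{|x|^2}+\frac k2\,\frac{\hat x}{|x|}\cdot(wD\varphi-\varphi Dw)\\
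&\quad-\Big(\ell+\frac k2\Big)\frac{\hat x}{|x|}\cdot(wD\varphi+\varphi Dw).
\end{align*}
The first line on the right equals $\mathcal Dw\cdot(I+\mathbf B)\mathcal D\varphi$. The second line vanishes if $k=0$. If $k>0$, then $\operatorname{div}(|x|^{-k-1}\hat x)=2\ell|x|^{-k-2}$, and therefore
\[
|x|^{-k}\frac{\hat x}{|x|}\cdot(wD\varphi+\varphi Dw)=\operatorname{div}\big(|x|^{-k-1}\hat x\,w\varphi\big).
\]
We multiply by $\Theta$ and integrate this divergence by parts. There is no contribution from the origin, since $k<n-2$, and we have $\hat x\cdot\nabla\Theta/|x|=-2\varepsilon\Theta/\tau$. Put
\[
X:=\mathcal Dz,\qquad Y:=\mathcal Dw=X_t,\qquad\text{so that}\qquad\mathcal D\varphi=Y-\kappa mX-\kappa z(\nabla m,0).
\]
We arrive at
\begin{align}\label{split}
\iint\nabla w\cdot\nabla(\psi\varphi)=\iint\psi\big[\,Y\cdot(I+\mathbf B)(Y-\kappa mX)+\mathcal R\,\big]
\end{align}
with the remainder
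\[
\mathcal R:=-\kappa z\,Y\cdot(I+\mathbf B)(\nabla m,0)-(2\ell+k)\frac\varepsilon\tau\,w\varphi+\varphi\,\nabla w\cdot\frac{\nabla\Theta}{\Theta}.
\]
By \eqref{wspace} and $|\varphi|\le|w|+m|z|$, there is $C_1=C_1(n,s)$ such that
\begin{align}\label{remainder}
\begin{split}
|\mathcal R|&\le2s\sqrt\varepsilon\,m^{3/2}|z||Y|+n\varepsilon m|w||\varphi|+2\sqrt{2\varepsilon m}\,|\varphi||Y|\\
&\le C_1\sqrt\varepsilon\,\big(|Y|^2+mw^2+m^3z^2\big).
\end{split}
\end{align}

\emph{Step 2: positivity of the main term.} Skew-symmetry of $\mathbf B$ yields
\[
Y\cdot(I+\mathbf B)(Y-\kappa mX)=|Y|^2-\kappa m\,Y\cdot\big((1+s)X+\mathbf BX\big)+\kappa sm\,Y\cdot X
\]
and
\[
|(1+s)X+\mathbf BX|^2=(1+s)^2|X|^2+|\mathbf BX|^2\le2s(1+s)|X|^2 .
\]
By \eqref{kappa}, the number $\chi:=\kappa(1+s)/(1-1/a)$ is less than $1$. Young's inequality gives
\[
\kappa m\,\big|Y\cdot((1+s)X+\mathbf BX)\big|\le\chi|Y|^2+\frac{\kappa s}{2}\Big(1-\frac1a\Big)m^2|X|^2 .
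\]
On the other hand, $Y=X_t$, $X(\cdot,0)=0$, $m\psi=-\psi_t$ and \eqref{wtime} imply
\[
\iint\psi m\,Y\cdot X=\frac12\int_\Omega(\psi m|X|^2)(x,t_1)\dd x+\frac12\iint\psi_{tt}|X|^2\ge\frac12\Big(1-\frac1a\Big)\iint\psi m^2|X|^2 .
\]
The terms containing $|X|^2$ cancel, and we conclude that
\[
\iint\psi\,Y\cdot(I+\mathbf B)(Y-\kappa mX)\ge(1-\chi)\iint\psi|Y|^2 .
\]
The claim follows from \eqref{split} and \eqref{remainder} if $C_1\sqrt\varepsilon\le\min\{1-\chi,1/4\}$.
\end{proof}

We can now test the equation. The term $w_t$ and the nonlinearity both have a favorable sign. In the following estimate we keep the boundary term at $t_1$, since it is needed for the lower bound on the rate.

\begin{proposition}\label{integral}
For all $T\in[t_1,\tau_0]$ and $\delta\in(0,1]$,
\[
\iint\psi m|z|^{p+1}\le C\delta^{-b_+}+C_A+C(T-t_1)^{a+\sigma}\|z(t_1)\|_\infty^{p+1}.
\]
\end{proposition}

\begin{proof}
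By Fatou's lemma we may assume $T>t_1$. We test the second equation in \eqref{zw} with $\psi\varphi$. More precisely, we first replace $|x|^{-k}$ by $(|x|^2+\eta^2)^{-k/2}$, which is admissible by Lemma \ref{energyclass}. We then let $\eta\to0$ by dominated convergence, using \eqref{gradient} and $|\nabla(|x|^2+\eta^2)^{-k/2}|\le k|x|^{-k-1}$. Since $\psi_t=-m\psi$, $z_t=w$ and $z(\cdot,0)=0$, integration by parts in time gives
\begin{align}\label{identity}
\begin{split}
&\int_\Omega\Big(\psi\big(\tfrac12|w|^2-\kappa mz\cdot w\big)\Big)(x,t_1)\dd x+\iint\Big[\big(\tfrac12+\kappa\big)m\psi|w|^2-\kappa\psi_{tt}\,z\cdot w\Big]+\iint\nabla w\cdot\nabla(\psi\varphi)\\
&\qquad=\iint\psi\,h\cdot\varphi+c\iint\psi\,w\cdot\varphi+\frac12\int_\Omega\psi(x,0)|v_0|^2\dd x .
\end{split}
\end{align}
The terms without $h$ and without gradients are estimated pointwise. By Young's inequality, \eqref{wtime}, $\kappa<1/2$ and $|c|\le|c|\tau_0m\le m/8$,
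\begin{align*}
\tfrac12|w|^2-\kappa mz\cdot w&\ge-m^2|z|^2,\\
\big(\tfrac12+\kappa\big)m\psi|w|^2-\kappa\psi_{tt}\,z\cdot w&\ge\psi\big(\tfrac12m|w|^2-\tfrac18m^3|z|^2\big),\\
|c\,w\cdot\varphi|&\le\tfrac5{32}m|w|^2+\tfrac1{32}m^3|z|^2 .
\end{align*}
For the nonlinear term we use $h\cdot w=\frac{\mathrm d}{\mathrm dt}H(x,t,z)-\partial_tH$, the inequality $1\le\tau_0m$ and Lemma \ref{nonlin}:
\begin{align*}
\iint\psi\,h\cdot\varphi&=\int_\Omega(\psi H)(x,t_1)\dd x+\iint\psi\big(mH-\partial_tH-\kappa mz\cdot h\big)\\
&\le\int_\Omega(\psi H)(x,t_1)\dd x+\iint\psi m\big(C_A-c_0|z|^{p+1}\big).
\end{align*}
We insert these bounds and Lemma \ref{diffusion} into \eqref{identity}. The term $\iint\psi m|w|^2$ remains on the left with the positive coefficient $\frac12-\frac14-\frac5{32}$ and can be dropped. By \eqref{wint}, the integrals of $\psi$ at fixed time and the integral $\iint\psi m$ are bounded by $C$. Hence
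\[
c_0\iint\psi m|z|^{p+1}\le\iint\psi m^3|z|^2+\int_\Omega\big(\psi\,(C|z|^{p+1}+m^2|z|^2)\big)(x,t_1)\dd x+C_A .
\]
Young's inequality gives $m^2|z|^2\le\frac{c_0}2|z|^{p+1}+Cm^{\alpha(p+1)}$. Therefore
\[
\iint\psi m|z|^{p+1}\le C\iint\psi m^{1+\alpha(p+1)}+C\int_\Omega\big(\psi m^{\alpha(p+1)}+\psi|z|^{p+1}\big)(x,t_1)\dd x+C_A .
\]
By \eqref{wint} and the definition of $b$, the two terms containing only $\psi$ and $m$ are bounded by
\[
C\int_0^1\tau^{-b-1}\ee^{-\delta/(2\tau)}\dd\tau+C\sup_{0<\tau\le1}\tau^{-b}\ee^{-\delta/(2\tau)}\le C\delta^{-b_+}.
\]
The remaining term is at most $C(T-t_1)^{a+\sigma}\|z(t_1)\|_\infty^{p+1}$, again by \eqref{wint}.
\end{proof}

\subsection{Pointwise estimate}\label{sec:pointwise}

Although $z$ is not regularized, it is the time integral of the diffusing component. Its size is thus controlled by a time-integrated heat kernel acting on $|z|^p$. We use this to turn Proposition \ref{integral} into a sublinear inequality for the supremum norm.

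By Assumption \ref{ass:poly} we have $\sigma(p-1)/(p+1)<1$. We may therefore fix $\vartheta\in(0,1)$ such that
\[
\gamma:=\frac{p-\vartheta}{p+1}\qquad\text{satisfies}\qquad\gamma\sigma<1 .
\]
We further define
\[
\lambda_0:=\frac{a+\sigma+b_+}{p+1},\qquad\lambda:=\frac{(p-\vartheta)\lambda_0-2}{1-\vartheta},\qquad\beta:=\min\Big\{\frac{\gamma b_+}{1-\vartheta},\frac\alpha2\Big\}.
\]
Then $\lambda_0\ge\alpha$, and $\lambda\ge\alpha$ because $\alpha p-2=\alpha$. If $b>0$, then $\lambda=\lambda_0=\alpha$ and $\beta>0$.

\begin{proposition}\label{pointwise}
Let $\rho\in(0,\tau_0/2]$ satisfy $\rho^{\lambda_0}\|z(t_1)\|_\infty\le1$, and put $\tau_\rho(t):=t_1+\rho-t$. Then
\begin{align}\label{pointrho}
\|z(t)\|_\infty\le\tau_\rho(t)^{-\lambda}\big(C+C_A\tau_\rho(t)^\beta\big)\qquad\forall\;t\in[0,t_1].
\end{align}
In particular, letting $\rho\to0$,
\begin{align}\label{pointzero}
\|z(t)\|_\infty\le(t_1-t)^{-\lambda}\big(C+C_A(t_1-t)^\beta\big)\qquad\forall\;t\in[0,t_1).
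\end{align}
\end{proposition}

\begin{proof}
Note that $\rho\le\tau_\rho\le1$ on $[0,t_1]$. For $r\in[\rho,1]$ let $J_r:=\{t\in[0,t_1)\mid r\le\tau_\rho(t)\le2r\}$. We fix $x_0\in\Omega$ and set
\[
Q(t):=\int_\Omega|x-x_0|^{-k}\exp\Big(-\frac{\varepsilon|x-x_0|^2}{t_1-t}\Big)|z(x,t)|^{p+1}\dd x .
\]

\emph{Step 1: bounds on dyadic time intervals.} We apply Proposition \ref{integral} with center $x_0$ and $\delta=r$. If $r\ge2\rho$ we take $T=t_1$, and the boundary term vanishes. If $r<2\rho$ we take $T=t_1+\rho$, and the boundary term is at most $C\rho^{a+\sigma-\lambda_0(p+1)}=C\rho^{-b_+}\le Cr^{-b_+}$. In both cases $r/2\le\tau\le2r$ and $\tau\ge t_1-t$ on $J_r$. Hence, on $J_r$,
\[
\Theta m\ge\ee^{-2}(r/2)^{a-1}\exp\big(-\varepsilon|x-x_0|^2/(t_1-t)\big).
\]
This yields
\begin{align}\label{dyadic}
r^{-1-\sigma}\int_{J_r}Q\dd t\le r^{-\lambda_0(p+1)}\big(C+C_Ar^{b_+}\big)\qquad\forall\;r\in[\rho,1].
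\end{align}

\emph{Step 2: the integral equation.} Let $\Gamma(x,\zeta)=(4\pi\zeta)^{-n/2}\ee^{-|x|^2/(4\zeta)}$, which dominates the kernel of $S(\zeta)$. We integrate \eqref{duhamel} in time and use Lemma \ref{nonlin} to obtain
\[
|z(x_0,t)|\le C_A+C\int_0^t\int_0^{t_1-t'}\int_\Omega\Gamma(x-x_0,\zeta)|z(x,t')|^p\dd x\dd\zeta\dd t'.
\]
We have $\Gamma(x,\zeta)\le C\zeta^{-\sigma}|x|^{-k}\ee^{-|x|^2/(8\zeta)}$ and $\varepsilon\le1/8$. Since $\Gamma(\cdot,\zeta)$ has mass one, H\"older's inequality gives, for $\zeta\le t_1-t'$,
\[
\int_\Omega\Gamma|z|^p\dd x\le\|z(t')\|_\infty^\vartheta\Big(\int_\Omega\Gamma|z|^{p+1}\dd x\Big)^\gamma\le C\|z(t')\|_\infty^\vartheta\,\zeta^{-\gamma\sigma}Q(t')^\gamma .
\]
As $\gamma\sigma<1$, we can integrate in $\zeta$ and find
\begin{align}\label{zbound}
|z(x_0,t)|\le C_A+C\int_0^t\|z(t')\|_\infty^\vartheta\,\tau_\rho(t')^{1-\gamma\sigma}Q(t')^\gamma\dd t'.
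\end{align}
Let $M(t):=\tau_\rho(t)^\lambda\|z(t)\|_\infty$ and $M_r:=\sup_{J_r}M$, with $M_r=0$ if $J_r$ is empty. By H\"older's inequality in time and \eqref{dyadic}, the integral of the integrand in \eqref{zbound} over $J_r$ is at most
\[
CM_r^\vartheta\,r^{2-\lambda\vartheta}\Big(r^{-1-\sigma}\int_{J_r}Q\dd t'\Big)^\gamma\le CM_r^\vartheta\,r^{-\lambda}\big(1+C_Ar^{b_+}\big)^\gamma .
\]
Here we used $2-\lambda\vartheta-(p-\vartheta)\lambda_0=-\lambda$. The interval $[0,t)$ is covered by the sets $J_{r_j}$, where $r_j:=2^j\tau_\rho(t)$ and $j\ge0$ runs over the indices with $r_j\le1$. Taking the supremum over $x_0$, we arrive at
\begin{align}\label{sublinear}
M(t)\le C_A\tau_\rho(t)^\lambda+C\sum_j2^{-j\lambda}\big(1+C_Ar_j^{b_+}\big)^\gamma M_{r_j}^\vartheta .
\end{align}

\emph{Step 3: absorption.} Since $\beta<\lambda$, we can define $\eta=\eta(n,p)>0$ by $\eta\sum_{j\ge0}2^{-j\lambda+(j+1)\beta}=1/2$. For $r\le1$, Young's inequality gives
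\[
C\big(1+C_Ar^{b_+}\big)^\gamma M_r^\vartheta\le\eta M_r+C\big(1+C_Ar^{b_+}\big)^{\gamma/(1-\vartheta)}\le\eta M_r+C+C_Ar^\beta .
\]
Thus \eqref{sublinear} implies
\[
M(t)\le\Lambda(\tau_\rho(t))+\eta\sum_j2^{-j\lambda}M_{r_j}
\]
for a function of the form $\Lambda(r)=C+C_Ar^\beta$. The number $\widehat M:=\sup_{[0,t_1]}M/\Lambda(\tau_\rho)$ is finite, because $z$ is bounded on $[0,t_1]$. Moreover,
\[
M_{r_j}\le\widehat M\Lambda(2r_j)\le2^{(j+1)\beta}\widehat M\Lambda(\tau_\rho(t)).
\]
It follows that $\widehat M\le1+\widehat M/2$. Hence $\widehat M\le2$, which is \eqref{pointrho}.
\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

Problem \eqref{system} is autonomous, so the estimates of Section \ref{sec:apriori} apply on every time interval of length at most $\tau_0/2$ on which the solution is bounded. If $\Tm<\infty$, then $u$ is unbounded by Proposition \ref{existence}, and we say that the solution blows up.

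\subsection{Blow-up rate}\label{sec:rate}

The upper bound is a direct consequence of \eqref{pointzero}. For the lower bound we have to exclude that $u$ is uniformly small at some time at which $u_t$ is large. This is the purpose of \eqref{pointrho}, which controls the past of the solution by its present size.

\begin{theorem}\label{rate}
Let Assumptions \ref{ass:f} and \ref{ass:ode} hold. There is a constant $K\ge1$, depending only on $n$, $p$ and $F_0$, with the following property. For every open set $\Omega$, all $\mu,\nu\in\R$ and all $u_0,u_1\in L^\infty(\Omega)^N$ with $\Tm<\infty$, the solution of \eqref{wave} satisfies
\begin{align}\label{mainrate}
\frac1K\le\liminf_{t\to\Tm}\,(\Tm-t)^{\frac2{p-1}}\|u(\cdot,t)\|_\infty\le\limsup_{t\to\Tm}\,(\Tm-t)^{\frac2{p-1}}\|u(\cdot,t)\|_\infty\le K
\end{align}
and
\begin{align}\label{velocity}
\limsup_{t\to\Tm}\,(\Tm-t)^{\frac{p+1}{p-1}}\|u_t(\cdot,t)\|_\infty\le K .
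\end{align}
\end{theorem}

\begin{proof}
After a shift in time we may assume $\Tm\le\tau_0/2$. We use the notation of Section \ref{sec:apriori} with $b>0$, so that $\lambda=\lambda_0=\alpha$ and $0<\beta<\alpha$. By Young's inequality,
\begin{align}\label{absorb}
r^{-\alpha}\big(C+C_Ar^\beta\big)\le Cr^{-\alpha}+C_A\qquad\forall\;r>0,
\end{align}
with larger constants on the right. Recall that $u=\ee^{-\nu t}(z+u_0)$ and $u_t=\ee^{-\nu t}w-\nu u$, where $1/2\le\ee^{-\nu t}\le2$. It therefore suffices to estimate $z$ and $w$. From \eqref{duhamel} and Lemma \ref{nonlin} we have
\begin{align}\label{wbound}
\|w(t)\|_\infty\le C_A+C\int_0^t\|z(t')\|_\infty^p\dd t'.
\end{align}

\emph{Upper bounds.} Letting $t_1\to\Tm$ in \eqref{pointzero} and using \eqref{absorb}, we obtain
\[
\|z(t)\|_\infty\le C(\Tm-t)^{-\alpha}+C_A .
\]
Since $\alpha p-1=\alpha+1$, estimate \eqref{wbound} then gives $\|w(t)\|_\infty\le C(\Tm-t)^{-\alpha-1}+C_A$. This proves \eqref{velocity} and the upper bound in \eqref{mainrate}.

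\emph{Lower bound.} Let $t_1<\Tm$, $Z:=\|z(t_1)\|_\infty$ and $\rho:=\min\{Z^{-1/\alpha},\tau_0/2\}$. By \eqref{pointrho} and \eqref{absorb},
\begin{align}\label{past}
\|z(t)\|_\infty\le C(t_1+\rho-t)^{-\alpha}+C_A\qquad\forall\;t\in[0,t_1].
\end{align}
In particular, $\sup_{[0,t_1]}\|z\|_\infty\le CZ+C_A$. Since $z$ is unbounded on $[0,\Tm)$, it follows that $Z\to\infty$ as $t_1\to\Tm$. For $t_1$ close to $\Tm$ we thus have $\rho=Z^{-1/\alpha}$, and \eqref{past} yields
\[
\int_0^{t_1}\|z(t)\|_\infty^p\dd t\le C\rho^{-\alpha-1}+C_A\le CZ^{1+1/\alpha}.
\]
The function $t\mapsto\|z(t)\|_\infty$ is continuous and unbounded. Let $t_2\in(t_1,\Tm)$ be the first time after $t_1$ at which it equals $2Z$. For $t_1$ close to $\Tm$, estimate \eqref{wbound} gives
\[
Z\le\int_{t_1}^{t_2}\|w(t)\|_\infty\dd t\le C(t_2-t_1)Z^{1+1/\alpha}+C(t_2-t_1)^2Z^p .
\]
As $p=1+2/\alpha$, this means $1\le C(y+y^2)$ for $y:=(t_2-t_1)Z^{1/\alpha}$. Hence $y\ge1/C$, and therefore $(\Tm-t_1)^\alpha Z\ge y^\alpha\ge1/C$.
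\end{proof}

\subsection{Continuity of the blow-up time}\label{sec:time}

The constants in Proposition \ref{pointwise} depend on the solution only through a bound for its initial values. Following Quittner's approach to parabolic problems \cite{Quittner}, we deduce from this uniformity that the blow-up time is continuous. The optimal rate is not needed here, so Assumption \ref{ass:poly} suffices.

\begin{theorem}\label{time}
Let Assumptions \ref{ass:f} and \ref{ass:poly} hold, and let $\Omega$ be any open set.
\begin{itemize}
\item[(i)] There is $\lambda=\lambda(n,p)>0$ such that every solution with $\Tm<\infty$ satisfies
\[
\sup_{0\le t<\Tm}(\Tm-t)^\lambda\|u(\cdot,t)\|_\infty<\infty .
\]
\item[(ii)] The map $(u_0,u_1)\mapsto\Tm$ is continuous from $L^\infty(\Omega)^N\times L^\infty(\Omega)^N$ to $(0,\infty]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $0\le t_0<t_1<\Tm$ with $t_1-t_0\le\tau_0/2$ and $\|u(t_0)\|_\infty+\|v(t_0)\|_\infty\le A$. Estimate \eqref{pointzero}, shifted in time, gives
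\begin{align}\label{uniform}
\|u(t)\|_\infty\le C_A(t_1-t)^{-\lambda}\qquad\forall\;t\in[t_0,t_1).
\end{align}
Assertion (i) follows by taking $t_0=\max\{0,\Tm-\tau_0/2\}$ and letting $t_1\to\Tm$.

Lower semicontinuity of $\Tm$ is part of Proposition \ref{existence}. Suppose that upper semicontinuity fails at data with existence time $T<\infty$ and solution $(u,v)$. Then there are $\eta\in(0,\tau_0/4]$ and solutions $(u^j,v^j)$ whose data converge to those of $(u,v)$ and whose existence times exceed $T+\eta$. Let $t_0=\max\{0,T-\tau_0/4\}$ and $t_1=T+\eta$. By Proposition \ref{existence}, $(u^j,v^j)(t)\to(u,v)(t)$ in $L^\infty$ for each $t<T$. In particular, $(u^j,v^j)(t_0)$ is bounded. Now \eqref{uniform} gives $\|u^j(t)\|_\infty\le C_A\eta^{-\lambda}$ on $[t_0,T]$, with $C_A$ independent of $j$. Hence $u$ is bounded on $[0,T)$, a contradiction.
\end{proof}

\begin{remark}\label{rem:open}
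We do not know whether Assumptions \ref{ass:poly} and \ref{ass:ode} are necessary. For instance, the ODE rate for $n=3$ and very large $p$ is not decided here. We also do not prove that the lower and the upper limit in \eqref{mainrate} coincide. Finally, the results concern bounded data. Since $u$ is not regularized, a solution with $u_0\notin L^\infty(\Omega)^N$ need not be bounded at any time.
\end{remark}

\section{Applications}\label{sec:appl}

We now apply the results to two models. To this end, we first turn the conditions on $p$ into explicit ranges.

\begin{lemma}\label{exponents}
\begin{itemize}
\item[(i)] Assumption \ref{ass:poly} holds if $n<2+4p\big(p+\sqrt{p^2-1}\big)/(p-1)$. In particular, it holds for every $p>1$ if $n\le31$.
\item[(ii)] Assumption \ref{ass:ode} holds in each of the cases \eqref{range}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d:=n-2$ and note that $\alpha(p+1)=2\alpha+2$. If $d<2\alpha$, that is $p<p_S$, both assumptions hold with $k=0$. We therefore assume $d\ge2\alpha$.

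(i) It suffices to show $s_k<p$ for $k=d-2\alpha$, since a slightly larger $k$ then satisfies Assumption \ref{ass:poly}. For this $k$ we have $s_k^2=d^2/(4\alpha(d-\alpha))$. Thus $s_k<p$ if and only if $d$ lies strictly between the two numbers $2p\alpha(p\pm\sqrt{p^2-1})$. The smaller one is less than $2\alpha\le d$, and the larger one gives the stated condition. With $y:=p+\sqrt{p^2-1}>1$, the larger one equals $4y(y^2+1)/(y-1)^2$. It exceeds $29$, because
\[
4y(y^2+1)-29(y-1)^2=\Big(y-\frac{13}4\Big)^2(4y-3)+\frac{4y+43}{16}>0 .
\]

(ii) Let $\varsigma:=s_k-1$. Substituting $p=1+2/\alpha$, we rewrite Assumption \ref{ass:ode} as
\begin{align}\label{condition}
\alpha\varsigma<2\qquad\text{and}\qquad\frac{d-k}2+\frac{\alpha(\alpha+1)\varsigma}{2-\alpha\varsigma}<\alpha .
\end{align}
For fixed $k$, the left-hand side of the second inequality is convex in $\alpha\in[0,2/\varsigma)$. It is thus enough to check the endpoints of an interval of values of $\alpha$.

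If $n=3$, then $\alpha\in[2/11,1/2]$. We take $k=4/5$, so that $\varsigma=2/3$. At the endpoints the left-hand side equals $\frac1{10}+\frac{26}{341}<\frac2{11}$ and $\frac25<\frac12$, respectively.

If $n=4$, then $\alpha\in[1/2,1]$. We take $k=\sqrt2$, so that $\varsigma=\sqrt2-1$. At the endpoints the left-hand side is less than $0.47$ and $0.82$, respectively.

If $n\ge5$, then $\theta:=d-2\alpha\in[0,1]$. For $\theta=0$, every sufficiently small $k>0$ satisfies \eqref{condition}, since $\varsigma=O(k^2)$. For $\theta>0$ we take $k=2\theta$. Then $(d-k)/2=\alpha-\theta/2$, and \eqref{condition} follows from $\varsigma\alpha(d+2)<2\theta$. Since $\varsigma<(s_k^2-1)/2=2\theta^2/(d^2-4\theta^2)$, it suffices that
\[
\theta(d-\theta)(d+2)\le2(d^2-4\theta^2).
\]
On $[0,1]$ the left-hand side increases in $\theta$ and the right-hand side decreases. At $\theta=1$ the inequality reads $(d-3)(d+2)\ge0$, which is true.
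\end{proof}

\subsection{Kelvin--Voigt model}

The first model is the equation studied in \cite{GS},
\begin{align}\label{KV}
u_{tt}-\Delta u-\omega\Delta u_t+\mu u_t=|u|^{p-1}u\quad\text{in }\Omega\times(0,T),\qquad u=0\quad\text{on }\partial\Omega\times(0,T),
\end{align}
with $\omega>0$ and $\mu\in\R$. If $\Omega$ is bounded and $u_0\in H^1_0(\Omega)\cap L^\infty(\Omega)$, Lemma \ref{energyclass} shows that the mild solution is a weak solution in the energy class on $[0,\Tm)$. Classes of data that lead to blow-up are described in \cite{GS,Levine,YH}.

\begin{theorem}[Blow-up in the Kelvin--Voigt model]
Let $\Omega\subset\R^n$ be open, and consider \eqref{KV} with data $u_0,u_1\in L^\infty(\Omega)$.
\begin{itemize}
\item[(i)] If $(n,p)$ satisfies \eqref{range}, every solution that blows up satisfies \eqref{mainrate} and \eqref{velocity}, with $K$ depending only on $n$ and $p$.
\item[(ii)] If $n\le31$ and $p>1$, the blow-up rate is at most polynomial and $\Tm$ depends continuously on $(u_0,u_1)$.
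\end{itemize}
\end{theorem}

\begin{proof}
The substitution $x=\sqrt\omega\,x'$ transforms \eqref{KV} into \eqref{wave} with $\nu=1/\omega$, and it preserves supremum norms. We apply Lemma \ref{exponents} and Theorems \ref{rate} and \ref{time}.
\end{proof}

The same conclusions hold for complex-valued solutions, which correspond to $N=2$.

\subsection{Memory model}

The second model is the heat equation with nonlinear memory,
\begin{align}\label{memory}
u_t-\Delta u=\int_0^t|u|^{p-1}u\dd t'\quad\text{in }\Omega\times(0,T),\qquad u=0\quad\text{on }\partial\Omega\times(0,T),
\end{align}
with $u(\cdot,0)=u_0\in L^\infty(\Omega)$. By Fubini's theorem, its mild formulation can be written as
\begin{align}\label{memorymild}
u(t)=S(t)u_0+\int_0^ty(t')\dd t',\qquad y(t):=\int_0^tS(t-t')\big(|u|^{p-1}u\big)(t')\dd t'.
\end{align}
Local existence, uniqueness and continuous dependence follow as in Proposition \ref{existence}. In contrast to \cite{LX,Souplet}, the next result requires neither positivity nor monotonicity in time.

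\begin{theorem}[Blow-up in the memory model]
Let $\Omega\subset\R^n$ be open. If $(n,p)$ satisfies \eqref{range}, every solution of \eqref{memory} with $u_0\in L^\infty(\Omega)$ and $\Tm<\infty$ satisfies \eqref{mainrate} and \eqref{velocity}, with $K$ depending only on $n$ and $p$. If $n\le31$ and $p>1$, then $\Tm$ depends continuously on $u_0\in L^\infty(\Omega)$.
\end{theorem}

\begin{proof}
Fix a small $t_0>0$. By \eqref{analytic}, the function $v(t):=\partial_tS(t)u_0+y(t)$ is bounded on compact subintervals of $[t_0,\Tm)$. Moreover, $\partial_tS(t)u_0=S(t-t_0)(\partial_tS)(t_0)u_0$ for $t\ge t_0$. Hence \eqref{memorymild} holds for $t\ge t_0$ if and only if $(u,v)$ is the mild solution of \eqref{system} with $\mu=\nu=0$ starting from $(u(t_0),v(t_0))$. By \eqref{analytic}, this pair depends continuously on $u_0$. The claims follow from Lemma \ref{exponents} and Theorems \ref{rate} and \ref{time}.
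\end{proof}

\begin{appendices}

\section{Heat semigroup}\label{app:heat}

Let $S(t)$ be the semigroup on $L^2(\Omega)$ associated with the Dirichlet form on $H^1_0(\Omega)$. We use two classical facts, valid on every open set; see \cite{Davies} and \cite[Ch.~6]{Ouhabaz}. First, $S(t)$ has a nonnegative kernel which is bounded by $\Gamma(x-y,t)$. The kernel extends $S(t)$ to a semigroup of contractions on $L^\infty(\Omega)$, and integrals involving $S(t)$ are understood pointwise. Second, the Gaussian bound for the time derivative of the kernel gives
\begin{align}\label{analytic}
\|\partial_tS(t)y\|_\infty\le C(n)\,t^{-1}\|y\|_\infty\qquad\forall\;t>0,\ y\in L^\infty(\Omega).
\end{align}
This estimate is needed only for the memory model.

For $V_0\in L^\infty(\Omega)$ and $\Phi\in L^\infty(\Omega\times(0,t_1))$, let
\[
V(t):=S(t)V_0+\int_0^tS(t-t')\Phi(t')\dd t'.
\]
The semigroup law and Fubini's theorem show that, for every constant $c'$,
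\begin{align}\label{shift}
\ee^{c't}V(t)=S(t)V_0+\int_0^tS(t-t')\,\ee^{c't'}\big(\Phi+c'V\big)(t')\dd t'.
\end{align}
The next lemma justifies the energy computations of Section \ref{sec:weighted}.

\begin{lemma}\label{energyclass}
Let $\varpi(x):=\exp(-\sqrt{1+|x|^2})$. Then $V_t-\Delta V=\Phi$ in the sense of distributions, and
\[
\varpi V\in L^2(0,t_1;H^1_0(\Omega))\cap H^1(0,t_1;H^{-1}(\Omega))\subset C([0,t_1];L^2(\Omega)),\qquad V(0)=V_0 .
\]
Moreover, for every $k\in I_n$,
\begin{align}\label{gradient}
\int_0^{t_1}\int_\Omega|x|^{-k}\varpi^2|\nabla V|^2\dd x\dd t<\infty .
\end{align}
\end{lemma}

\begin{proof}
Let $V_j$ be obtained by multiplying $V_0$ and $\Phi$ by the indicator function of the ball of radius $j$ around the origin. Then $V_j$ is the variational solution of the heat equation with these data. The sequence is uniformly bounded and converges pointwise to $V$. We test its equation with $\omega_\eta V_j$, where $\omega_\eta:=(|x|^2+\eta^2)^{-k/2}\varpi^2$ satisfies $|\nabla\omega_\eta|\le(2+k/|x|)\,\omega_\eta$. Young's inequality gives
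\[
\int_0^{t_1}\int_\Omega\omega_\eta|\nabla V_j|^2\dd x\dd t\le C'\int_{\R^n}|x|^{-k}\Big(1+\frac{k^2}{|x|^2}\Big)\varpi^2\dd x<\infty,
\]
with $C'$ independent of $j$ and $\eta$. For $k=0$ this bounds $\varpi V_j$ in $L^2(0,t_1;H^1_0(\Omega))$, and the equation then bounds it in $H^1(0,t_1;H^{-1}(\Omega))$. The first assertions follow by weak compactness. Estimate \eqref{gradient} follows from weak lower semicontinuity as $j\to\infty$ and monotone convergence as $\eta\to0$.
\end{proof}

\section{Existence of mild solutions}\label{app:mild}

The heat semigroup is not strongly continuous on $L^\infty(\Omega)$, so solutions need not be continuous in this space at $t=0$. We use the notion of a bounded mild solution due to Rothe \cite{Rothe}. For reaction-diffusion-ODE systems with Neumann conditions, the same framework is worked out in \cite[Appendix C]{KMM}.

\begin{definition}\label{def:mild}
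A mild solution of \eqref{system} on $[0,T)$ is a pair $(u,v)$ of measurable functions which are bounded on $\Omega\times[0,t_1]$ for every $t_1<T$ and satisfy
\[
u(t)=\ee^{-\nu t}u_0+\int_0^t\ee^{-\nu(t-t')}v(t')\dd t',\qquad v(t)=S(t)v_0+\int_0^tS(t-t')\big(g(u)+(\nu-\mu)v\big)(t')\dd t'.
\]
\end{definition}

\begin{proposition}\label{existence}
Let $f$ be locally Lipschitz continuous. For all $u_0,v_0\in L^\infty(\Omega)^N$ there is a unique maximal mild solution, defined on an interval $[0,\Tm)$. If $\Tm<\infty$, then $u$ is unbounded. If a sequence of data converges to $(u_0,v_0)$ in $L^\infty$ and $t_1<\Tm$, then the corresponding solutions eventually exist on $[0,t_1]$ and converge to $(u,v)$ uniformly on $\Omega\times[0,t_1]$.
\end{proposition}

\begin{proof}
Since $S(t)$ is a contraction on $L^\infty(\Omega)$, the right-hand sides in Definition \ref{def:mild} define a contraction on a ball of bounded measurable functions on a short time interval. The length of this interval depends on the data only through $\|u_0\|_\infty+\|v_0\|_\infty$. By the semigroup law, a solution can be restarted at any time. This yields the maximal solution and shows that $(u,v)$ is unbounded if $\Tm<\infty$. If $u$ were bounded, Gronwall's inequality applied to the second equation would bound $v$ as well. Uniqueness and continuous dependence follow from Gronwall's inequality and the local Lipschitz continuity of $g$.
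\end{proof}

\end{appendices}

\end{document}
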